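\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dist}{dist}

\title{On graphs with small separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Benjamini, Schramm and Tim\'ar that a bounded degree graph with finite separation has a regular map to the $3$-regular tree. It is self-contained, and uses no grid minors, treewidth, flows or Menger's theorem. Their gap theorem for hyperbolic graphs is also reproved.
\end{abstract}

\section{Introduction}

By the Lipton--Tarjan theorem \cite{LT}, deleting $O(\sqrt n)$ vertices is enough to break an $n$-vertex planar graph into pieces of at most half its size. For a tree, one vertex is enough. The \emph{separation function} of an infinite graph records how many vertices are needed for its finite subgraphs. Benjamini, Schramm and Tim\'ar \cite{BST} introduced it, and proved that among bounded degree graphs it can stay bounded only for those that map regularly to the $3$-regular tree. This is the theorem we are mainly concerned with.

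The difficulty is that the hypothesis lets us halve the \emph{number of vertices} of a piece, while to build the map we have to halve its \emph{boundary}. In \cite{BST} this is overcome with the excluded grid theorem \cite{RS5}, which leads to a bound on treewidth. A second outside result \cite{BE} then turns bounded treewidth into a partition indexed by a tree.

Both steps have since been improved. Dvo\v r\'ak and Norin \cite{DN} bounded treewidth linearly in terms of separators, using brambles and the max-flow min-cut theorem; see \cite{H} for the consequences for separation functions. Houdrouge, Miraftab and Morin \cite{HMM} gave a constructive proof by repeated use of Menger's theorem, and Chen \cite{C} found the optimal constant, again with brambles and flows. For the second step see \cite{DO,W,DW}.

Our argument is closest to that of \cite{DN}. As there, we take a smallest piece with bounded boundary, and attach enough vertices to its boundary that halving the enlarged piece has to split the boundary. Padding with connected sets of equal size occurs already in \cite{BST}. The work in these proofs goes into finding the padding. The new point here is that it need not be searched for: \emph{the parts that were cut off earlier can serve as padding}, if a bounded overlap is allowed. The price is a bound that is cubic and depends on the degree, which does not matter for the theorem.

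In Section~\ref{s.FS} we carry this out, and then build the map by a single recursion. Section~\ref{s.hyp}, which is independent of it, treats the other structure theorem of \cite{BST}, the gap between bounded and logarithmic separation for hyperbolic graphs. There the idea is still that of \cite{BST}, and our contribution is a shorter execution.

\subsection{Some definitions}

Graphs regarded as metric spaces are connected and carry the path metric $\dist$. A set of vertices is identified with the subgraph it induces, and $|H|$ is the number of vertices of $H$. For a set $A$ of vertices, $\partial A$ is the set of edges with one end in $A$ (the \emph{inner} end) and one end outside $A$ (the \emph{outer} end).

\medskip\noindent
{\bf Definition.} A set $S$ of vertices {\bf separates} a finite graph $H$ if every component of $H\setminus S$ has at most $|H|/2$ vertices. The least size of such a set is $\cut(H)$. The {\bf separation function} of $G$ is
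$$
\sep_G(n)=\sup\{\cut(H): H\subset G,\ |H|=n\}.
$$

\noindent
{\bf Remark:} One may ask instead for components of fewer than $|H|/2$ vertices, as in \cite{BST}, or take the supremum over $|H|\le n$. Either change can only increase $\sep_G$, so the theorems below cover these conventions too.

\medskip\noindent
{\bf Definition.} A map $f$ between the vertex sets of two graphs is {\bf regular} if it is Lipschitz and the sizes of the fibers $f^{-1}(y)$ are bounded. It is a {\bf rough isometry} if, for some $\kappa$, every vertex of the target is within distance $\kappa$ of the image, and for all $u,v$,
$$
\kappa^{-1}\dist(u,v)-\kappa\le \dist(f(u),f(v))\le\kappa\dist(u,v)+\kappa .
$$

\section{Finite separation and maps to a tree}\label{s.FS}

We say that $G$ has \emph{finite separation} if $\sep_G$ is bounded. The following is Theorem~2.1 of \cite{BST}.

\begin{theorem}\label{main}
Every bounded degree graph with finite separation has a regular map to the $3$-regular tree.
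\end{theorem}

Fix positive integers $d$ and $k$ such that all degrees of $G$ are at most $d$ and $\sep_G\le k$, and put $s=10d^2k^3$. We first show that $s$ vertices suffice to halve any weight function. We then apply this to weights that grow exponentially on the edges waiting to be placed in the tree.

\begin{lemma}\label{weights}
Let $F$ be a finite connected subgraph of $G$, with nonnegative weights on its vertices. There is a nonempty set of at most $s$ vertices whose removal from $F$ leaves only components with at most half of the total weight.
\end{lemma}

\noindent
{\bf Proof:}
We work inside $F$. Call a set \emph{heavy} if it carries more than half of the total weight. We may assume that $F$ is heavy, since otherwise all weights vanish and any one vertex will do. Put $b=dk$ and $K=9kb^2$.

A \emph{tail} for an edge $e\in\partial A$ is a connected set $T_e$, disjoint from $A$, that contains the outer end of $e$. Call $A$ \emph{good} if it is connected and heavy, $|\partial A|\le K$, and tails can be chosen for all $e\in\partial A$ so that
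\begin{equation}\label{tails}
|T_e|\ge \frac{|A|}{2k},\quad\text{and each vertex lies in $T_e$ for at most $b$ edges $e$.}
\end{equation}
The set $F$ is good, having no boundary. Let $A$ be a good set with the fewest vertices, and let $m=|\partial A|$. Prune its tails so that each has exactly $L=\lceil |A|/(2k)\rceil$ vertices. Put
$$
H=A\quad\text{if } m\le K-b,\qquad\qquad H=A\cup\bigcup_{e\in\partial A}T_e\quad\text{if } m>K-b,
$$
and let $S$ separate $H$, with $|S|\le k$.

We claim that no component of $A\setminus S$ is heavy. This gives the lemma. Indeed, remove $S$ and the inner ends of the edges of $\partial A$, at most $k+K\le s$ vertices in all. Each remaining component lies either in a component of $A\setminus S$ or outside the heavy set $A$, so it is not heavy. The removed set is nonempty because $F$ is heavy and connected.

Suppose then that $B$ is a heavy component of $A\setminus S$. Every edge from $B$ to $A\setminus B$ ends in $S$, so there are at most $b$ such edges. Since $A$ is connected, each component of $A\setminus B$ receives one of them. Hence $A\setminus B$ has at most $k$ components, and for each such component $D$ the set $A\setminus D$ is connected and heavy. Its boundary consists of the edges of $\partial A$ that do not meet $D$, which we let keep their tails, and at most $b$ \emph{new} edges, from $B$ to $D$. We will choose $D$ so that $A\setminus D$ is good, contradicting the minimality of $A$.

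\smallskip
\emph{Case 1: $m\le K-b$.} Here $|B|\le|A|/2$, so some $D$ has at least $|A|/(2k)$ vertices. Give every new edge the tail $D$. The old tails avoid $D$, so (\ref{tails}) holds for $A\setminus D$. Also $|\partial(A\setminus D)|\le m+b\le K$. Thus $A\setminus D$ is good.

\smallskip
\emph{Case 2: $m>K-b$.} Let $j$ be the number of edges of $\partial A$ whose inner end is not in $B$. At least half of the vertices of $H$ are outside the component of $H\setminus S$ that contains $B$. Each of them lies in $A$, or in the tail of one of these $j$ edges, or in one of the at most $kb$ tails that meet $S$. Since $|H|\ge mL/b$ by (\ref{tails}), we get
$$
\frac{mL}{2b}\le\frac{|H|}{2}\le |A|+(j+kb)L\le(2k+j+kb)L .
$$
As $m>8kb^2$, this gives $j>4kb-2k-kb\ge kb$. So some $D$ meets at least $b$ edges of $\partial A$. These edges leave the boundary when $D$ is removed, whence $|\partial(A\setminus D)|\le m\le K$. Assign to each new edge a different one of them, say $e$, and give it the tail $D\cup T_e$, which is connected through $e$. Each old tail is still used at most once, and each vertex of $D$ lies in at most $b$ tails. So (\ref{tails}) holds, and again $A\setminus D$ is good.
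\qed

\medskip
The recursion that follows is a weighted variant of the standard one that halves the boundary at each step \cite{RS2,DO}.

\medskip\noindent
{\bf Proof of Theorem~\ref{main}:}
First let $F$ be a finite connected subgraph of $G$; boundaries are again taken in $F$. We build a rooted tree whose nodes are connected sets $C\subset F$, each with weights on the edges of $\partial C$. The root is $F$.

Given a node $C$, let the weight of a vertex of $C$ be the total weight of the edges of $\partial C$ that meet it. Let $S_C\subset C$ be the set given by Lemma~\ref{weights} for these weights. The children of $C$ are the components of $C\setminus S_C$. There are at most $ds$ of them, as each has a neighbor in $S_C$. A boundary edge of a child either belongs to $\partial C$, and then its weight is multiplied by $3/2$, or ends in $S_C$, and then it gets weight $1$. By induction the total weight at every node is at most $4ds$, because
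$$
\tfrac32\cdot\tfrac12\cdot 4ds+ds=4ds .
$$

The sets $S_C$ are nonempty, so the process ends, and they partition $F$. Map the vertices of $S_C$ to the node $C$. The fibers have size at most $s$. For an edge $uv$, let $C$ be the deepest node containing both ends. One end, say $u$, lies in $S_C$, and $v$ is mapped to a node $C'$ lying $t\ge0$ generations below $C$. If $t\ge1$, then $uv$ has weight $(3/2)^{t-1}$ in $\partial C'$. Therefore $t\le1+\log_{3/2}(4ds)$.

Label the children of each node by distinct binary words of length $q=\lceil\log_2(ds)\rceil$. Concatenating the labels from the root down sends the nodes injectively into the binary tree, and stretches distances by at most $q$. So $F$ has a map to the $3$-regular tree with fibers of size at most $s$ and with Lipschitz constant $\lambda=q(1+\log_{3/2}(4ds))$.

Finally, take such a map $f_n$ for the ball of radius $n$ around a vertex $o$ of $G$. Composing with automorphisms of the tree, we may assume that $f_n(o)$ does not depend on $n$. For each $v$, the vertex $f_n(v)$ is within distance $\lambda\dist(o,v)$ of $f_n(o)$, so it has finitely many possible values. A diagonal subsequence therefore converges pointwise. The limit is $\lambda$-Lipschitz and has fibers of size at most $s$.
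\qed

\begin{question}
Can the tail argument be refined to give a bound linear in $k$ in Lemma~\ref{weights}, as flows do in \cite{DN}?
\end{question}

\section{Hyperbolic graphs}\label{s.hyp}

\noindent
{\bf Definition.} A graph is {\bf $\Delta$-hyperbolic} if each side of each geodesic triangle lies within distance $\Delta$ of the union of the other two sides.

\medskip
The next result is Theorem~4.2 of \cite{BST}, with an explicit constant that does not depend on $N$. For a related gap among finitely presented groups, see \cite{HM}.

\begin{theorem}\label{gap}
Let $\Delta\ge0$ and $M\ge2$ be integers, and let $G$ be a $\Delta$-hyperbolic graph with degrees at most $M$. Put $c=1/((16\Delta+28)\log M)$. If there is a positive integer $N$ such that $\sep_G(n)<c\log n$ for all $n>N$, then $G$ is roughly isometric to a tree.
\end{theorem}

Fix a vertex $o$, and call $\dist(o,v)$ the \emph{level} of $v$. Two vertices of the same level $R$ are in the same \emph{cluster} if they are joined by a path whose vertices all have level at least $R$. The clusters form the layering partition of \cite{BCD,CD}, and the first lemma is a known property of it. It needs no hyperbolicity.

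\begin{lemma}\label{layers}
If the clusters have bounded diameter in $G$, then $G$ is roughly isometric to a tree.
\end{lemma}

\noindent
{\bf Proof:}
Join two distinct clusters when an edge of $G$ joins them. Adjacent vertices of the same level are in the same cluster. For a cluster of level $R\ge1$, all its neighboring vertices of level $R-1$ are in one cluster. So each cluster other than $\{o\}$ has no neighbor on its own level and exactly one on the previous level, and the clusters form a tree. The quotient map $f$ is onto and $1$-Lipschitz. If the diameters are at most $D$, then $\dist(u,v)\le(D+1)\dist(f(u),f(v))+D$.
\qed

\medskip
Choose a parent for each vertex other than $o$ among its neighbors on the previous level, and write $x_j$ for the ancestor of $x$ on level $j$ (counting $x$ as its own ancestor). If $x$ and $y$ are adjacent and have level at least $j$, then
\begin{equation}\label{close}
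\dist(x_j,y_j)\le\delta:=2\Delta+2 .
\end{equation}
Indeed, the edge $xy$ and the two lines of ancestors form a geodesic triangle. So $x_j$ is within $\Delta+1$ of some $y_i$, and then $|i-j|\le\Delta+1$.

A large cluster now yields a grid with long columns, as in Lemma~4.3 of \cite{BST}.

\begin{lemma}\label{grid}
Let $m\ge2$ be an integer, $\rho=2m(\delta+1)$ and $L=M^\rho$. If some cluster has diameter greater than $2L+m\delta$, then $G$ has a subgraph $H$ with
$$
mL\le|H|\le(m+1)L\qquad\text{and}\qquad\cut(H)\ge(m-1)/2 .
$$
\end{lemma}

\noindent
{\bf Proof:}
Take $u,v$ in a cluster of level $R$ with $\dist(u,v)>2L+m\delta$, and a path $P$ from $u$ to $v$ that stays on levels at least $R$. Since $2R\ge\dist(u,v)$, the level $r=R-L$ is positive, and $\dist(u_r,v_r)>m\delta$. As $x$ runs along $P$, the ancestor $x_r$ moves in steps of length at most $\delta$, so it takes at least $m$ values. Replace $P$ by an initial segment on which it takes exactly $m$ values. These all lie within $(m-1)\delta$ of $u_r$.

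For each of the $m$ values choose one $x\in P$ attaining it, and call the path $x_r,\dots,x_{r+L-1}$ a \emph{column}. The columns are disjoint, because they have different ancestors on level $r$.

For each of the $m$ levels $\ell=r+i(\delta+1)$, $0\le i<m$, form a \emph{row} by joining $x_\ell$ to $y_\ell$ with a geodesic for every edge $xy$ of $P$. Each row is connected, and it meets every column, as $\ell-r<\rho\le L$. By (\ref{close}) its levels differ from $\ell$ by at most $\delta/2$, so the rows are disjoint. Every vertex of a row is within
$$
\delta/2+(m-1)(\delta+1)+(m-1)\delta<\rho
$$
of $u_r$. So the rows together have at most $M^\rho=L$ vertices.

Let $H$ be the union of the rows and columns; its size is as stated. Suppose that $S$ separates $H$ and $|S|<m$. Then $S$ misses some row and at least $m-|S|$ columns, and these lie in a single component of $H\setminus S$. Hence $(m-|S|)L\le(m+1)L/2$, that is, $|S|\ge(m-1)/2$.
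\qed

\medskip\noindent
{\bf Proof of Theorem~\ref{gap}:}
Take $m=N+1$. A subgraph $H$ as in Lemma~\ref{grid} would satisfy $N<|H|\le M^{m+\rho}=M^{m(4\Delta+7)}$, and so
$$
\sep_G(|H|)\ge\frac{m-1}{2}\ge\frac m4\ge c\log|H| ,
$$
contrary to the hypothesis. Thus every cluster has diameter at most $2L+m\delta$, and Lemma~\ref{layers} applies.
\qed

\end{document}
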